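\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}

\title[A direct proof of uniqueness for the Choquard equation]
{A direct proof of uniqueness and nondegeneracy of positive solutions
of the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Li and Zhang on positive
\(H^1(\R^N)\) solutions of
\[
 -\Delta Q+Q=(I_\alpha*Q^p)Q^{p-1},
\]
where \(N\ge1\), \(0<\alpha<N\), \(p>1+\alpha/N\) and \((N-2)p<N+\alpha\).
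All such solutions are radially decreasing about a point. If \(p\ge2\),
there is only one up to translations, and it is nondegenerate with Morse
index one.

Uniqueness is obtained by sliding the dilations of one solution against
another and comparing logarithmic derivatives. The argument uses no
continuation, no a priori bounds and no information on the linearized
operator. The Morse index and the kernel are then deduced from uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Choquard equation
\begin{equation}\label{eq:equation}
 -\Delta Q+Q=(I_\alpha*Q^p)Q^{p-1}\quad\text{in }\R^N,
 \qquad Q>0,\quad Q\in H^1(\R^N),
\end{equation}
where \(I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}\) is the Riesz kernel. The
value of the constant \(c_{N,\alpha}>0\) will play no role. The parameters
satisfy
\begin{equation}\label{eq:existence-range}
 N\ge1,\qquad 0<\alpha<N,\qquad p>1+\frac\alpha N,\qquad (N-2)p<N+\alpha .
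\end{equation}
This is the range in which Moroz and Van Schaftingen~\cite{MV13}
constructed ground states. Their survey~\cite{MV17} describes the physical
origin of the equation.

Linearizing \eqref{eq:equation} at \(Q\) in real directions produces the
operator
\begin{equation}\label{eq:linearization}
 L_Qh=-\Delta h+h-(p-1)(I_\alpha*Q^p)Q^{p-2}h
 -pQ^{p-1}\bigl(I_\alpha*(Q^{p-1}h)\bigr).
\end{equation}
One calls \(Q\) nondegenerate if \(\partial_1Q,\dots,\partial_NQ\) span the
kernel of \(L_Q\).

When \((N,\alpha,p)=(3,2,2)\), uniqueness is due to Lieb~\cite{Lieb77} for
minimizers and to Ma and Zhao~\cite{MZ10} for all positive solutions, and
nondegeneracy to Lenzmann~\cite{Lenzmann09} and Wei and Winter~\cite{WW09}.
Xiang~\cite{Xiang16}, Seok~\cite{Seok19} and Li~\cite{Li22} treated
parameters near the Newtonian case or near the local limits.

Three recent papers go beyond these regimes. Gu and Yang~\cite{GY26} settled
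the case of ground states for \(p=2\), \(\alpha=N-2\), by continuation in the
dimension. For \(N\ge3\), Xia, Zhang and Zhang~\cite{XZZ26} proved symmetry
throughout \eqref{eq:existence-range}, and uniqueness and nondegeneracy when
\(\alpha=2\), or \(\alpha>2\) and \(p\ge2\). They derive a spectral gap from
the total positivity of the radial Riesz kernel and conclude by a minimax
argument on the Nehari manifold. Fan, Li and Zhang~\cite{FLZ26} obtained
symmetry throughout \eqref{eq:existence-range}, and uniqueness and
nondegeneracy in the whole range
\begin{equation}\label{eq:range}
 N\ge1,\qquad 0<\alpha<N,\qquad p\ge2,\qquad (N-2)p<N+\alpha .
\end{equation}
They first prove that every positive solution is nondegenerate. They then
obtain uniqueness for \(p>2\) and \(\alpha\) near \(N\) by a blow-up analysis
based on the theorems of Gidas--Spruck~\cite{GS81} and Kwong~\cite{Kwong89}.
A continuation in \(\alpha\), resting on the a priori estimates
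of~\cite{Li22}, and a second continuation in \(p\) complete their proof.

In all three papers, uniqueness is deduced from a spectral analysis of
\(L_Q\). We show that two solutions can instead be compared directly, and
that little spectral analysis is left to do afterwards.

\subsection*{Main results}

We prove the three theorems of~\cite{FLZ26} under the same hypotheses.

\begin{theorem}[Radial symmetry]\label{thm:symmetry}
Assume \eqref{eq:existence-range}. Each solution \(u\) of
\eqref{eq:equation} has the form \(u(x)=U(|x-x_0|)\), where \(x_0\in\R^N\),
\(U\in C^2([0,\infty))\) and \(U'<0\) on \((0,\infty)\).
\end{theorem}

A solution with \(x_0=0\) will be called \emph{centered}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \eqref{eq:range}. Then \eqref{eq:equation} has exactly one centered
solution, and every solution is a translate of it.
\end{theorem}

\begin{theorem}[Morse index and nondegeneracy]\label{thm:nondegeneracy}
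Assume \eqref{eq:range}. For each solution \(Q\) of \eqref{eq:equation},
\[
 \operatorname{ind}L_Q=1,\qquad
 \ker L_Q=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}.
\]
\end{theorem}

The only results on \eqref{eq:equation} that we quote are the regularity of
solutions and the existence of a minimizer, both from~\cite{MV13}; see
Lemma~\ref{lem:MV}. The main simplification is the proof of
Theorem~\ref{thm:unique}, which treats all parameters in \eqref{eq:range} at
once.

\subsection*{Proof strategy}

\emph{Radial symmetry.}
Here we claim nothing new. We follow the moving plane argument
of~\cite{FLZ26} for \(p<2\), and include the case \(p\ge2\), known
from~\cite{MZ10,BSR26}, in the same estimate.

\medskip
\noindent\emph{Uniqueness.}
Let \(u,v\) be centered solutions. For \(\lambda>1\), the function
\(w(x)=\lambda^{(\alpha+2)/(2p-2)}u(\lambda x)\) solves the same equation with
\(-\Delta+\lambda^2\) in place of \(-\Delta+1\). The quotient \(v/w\) is
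increasing in \(|x|\) when \(\lambda\) is large. The Wronskian of \(v\) and
\(w\) shows that, as long as \(\lambda>1\),
\[
 (v/w)'\ge0\quad\Longrightarrow\quad (v/w)'>0 ,
\]
with room to spare at the origin and at infinity. So \(\lambda\) can be
lowered to \(1\), and \(v/u\) is nondecreasing. By the same argument so is
\(u/v\), whence \(u=v\).

This is a sweeping argument in the tradition of~\cite{Kr64,BN91}, with
functions ordered by their logarithmic derivatives instead of their values.
Quotients of solutions and the function \(-ru'/u\) are classical tools for
local equations; see~\cite{Kwong89,KT99}.

The nonlocal term enters through one correlation inequality,
Lemma~\ref{lem:correlation}. The idea of such an inequality comes
from~\cite[Lemma~3.4]{FLZ26}, where a special case is proved and applied to
\(L_Q\). We need a version with two different weights, which can be applied
to the nonlinear equation. Its proof combines a form of Rubin's factorization
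of radial Riesz potentials~\cite{Rubin83} (compare~\cite[Lemma~3.3]{FLZ26})
with a conditioning argument from the theory of associated random
variables~\cite{EPW67}. We verify the factorization on Gaussians.

\medskip
\noindent\emph{Morse index and nondegeneracy.}
By uniqueness, \(Q\) is a minimizer, so its Morse index is one. A radial
kernel element is then split into two parts whose quotients by \(Q\) are
monotone. Both parts must lie in the kernel, and scaling forces them to
vanish. This splitting is a form of the substitution \(\eta'\mapsto|\eta'|\)
of~\cite[Lemma~4.2]{FLZ26}; a similar step appears in~\cite{GY26}. Since the
index is already known, the constrained eigenvalue problem and the virial
inequality of~\cite{FLZ26} are not needed. For nonradial elements we use
reflections instead of spherical harmonics, as is done for \(N=1\)
in~\cite{FLZ26} and for local equations in~\cite{DGP99}.

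\medskip
Section~\ref{sec:symmetry} contains the proof of symmetry and
Section~\ref{sec:tech} two lemmas on radial functions. Uniqueness is proved in
Section~\ref{sec:uniqueness} and nondegeneracy in
Section~\ref{sec:nondegeneracy}.

\subsection*{Notation}

\begin{itemize}
\item Functions are real, and integrals without a domain are over \(\R^N\).
We write \(\|\cdot\|\) for the norm of \(H^1=H^1(\R^N)\), and
\(\langle\cdot,\cdot\rangle\) for the \(L^2\) product or the duality it
induces. Radial functions are identified with their profiles, and
\(B_r=\{|x|<r\}\). For \(N=1\), radial means even and \(|\mathbb S^0|=2\).
\item For a positive function \(u\), and for functions \(f,g\), we put
\[
 V_u=I_\alpha*u^p,\qquad W_u=V_uu^{p-2},\qquad
 \D(f,g)=\int f\,(I_\alpha*g)\,dx .
\]
Thus \eqref{eq:equation} reads \(-\Delta u+u=W_uu\). If \(u\) is radial, we
also put \(\phi_u=-u'/u\).
\item \(\operatorname{ind}L_Q\) is the largest dimension of a subspace of
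\(H^1\) on which \(\langle h,L_Qh\rangle\) is negative definite.
\item \(f_\pm=\max\{\pm f,0\}\), and HLS stands for the
Hardy--Littlewood--Sobolev inequality.
\end{itemize}

\section{Symmetry}\label{sec:symmetry}

\begin{lemma}[{\cite[Theorem~1, Section~2 and Proposition~4.1]{MV13}}]
\label{lem:MV}
Assume \eqref{eq:existence-range}.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:equation} belongs to
\(L^1\cap C^2\cap W^{2,r}(\R^N)\) for all \(1<r<\infty\).
\item[(ii)] Some solution of \eqref{eq:equation} minimizes
\(\|u\|^2/\D(|u|^p,|u|^p)^{1/p}\) over \(H^1\setminus\{0\}\).
\end{enumerate}
\end{lemma}

In particular, if \(u\) is a solution, then \(u\) and \(V_u\) are continuous
and tend to zero at infinity. Testing the equation with \(hk/u\) gives the
usual ground-state representation
\begin{equation}\label{eq:ground}
 \int\bigl(\nabla h\cdot\nabla k+hk-W_uhk\bigr)\,dx
 =\int u^2\,\nabla\frac hu\cdot\nabla\frac ku\,dx
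 \qquad(h,k\in C_c^\infty(\R^N)).
\end{equation}
By density and Fatou's lemma,
\begin{equation}\label{eq:form-bound}
 \int W_uh^2\,dx\le\|h\|^2\qquad(h\in H^1).
\end{equation}
We also note that, if \(H\) is an open half-space and \(\sigma\) is the
reflection in \(\partial H\), then
\begin{equation}\label{eq:K}
 0<K_H(x,y):=I_\alpha(x-y)-I_\alpha(\sigma x-y)\le I_\alpha(x-y)
 \qquad(x,y\in H,\ x\ne y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:symmetry}}

\begin{proof}
Fix a unit vector \(e\). For \(t\in\R\), let \(H_t=\{x\cdot e>t\}\), let
\(\sigma_t\) be the reflection in \(\partial H_t\), and set
\[
 u_t=u\circ\sigma_t,\qquad E_t=\{x\in H_t:u(x)>u_t(x)\},\qquad
 \omega=(u-u_t)\mathbf 1_{E_t}\in H^1 .
\]
Note that \(u_t\) is also a solution.

\smallskip
\noindent\emph{Step 1. If \(\mathbf 1_{E_{t_j}}\to0\) almost everywhere, then
\(E_{t_j}\) is empty for large \(j\).}
For \(x\in H_t\), \eqref{eq:K} gives
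\begin{equation}\label{eq:V-reflect}
 V_u(x)-V_{u_t}(x)=\int_{H_t}K_{H_t}(x,y)(u^p-u_t^p)(y)\,dy
 \le p\bigl(I_\alpha*(u^{p-1}\omega)\bigr)(x).
\end{equation}
Write \(V_uu^{p-1}-V_{u_t}u_t^{p-1}\) as
\[
\begin{aligned}
 &(V_u-V_{u_t})u^{p-1}+V_{u_t}(u^{p-1}-u_t^{p-1})&&\text{if }p<2,\\
 &(V_u-V_{u_t})u_t^{p-1}+V_u(u^{p-1}-u_t^{p-1})&&\text{if }p\ge2 .
\end{aligned}
\]
On \(E_t\), the last term is at most \((p-1)W\omega\), where \(W=W_{u_t}\) in
the first case and \(W=W_u\) in the second. Testing the difference of the
equations for \(u\) and \(u_t\) with \(\omega\), we obtain
\[
 \|\omega\|^2\le p\,\D(u^{p-1}\omega,u^{p-1}\omega)+(p-1)\int W\omega^2\,dx .
\]
Let \(q=2Np/(N+\alpha)\). By \eqref{eq:existence-range}, \(q>2\) and
\(H^1\subset L^q\). By HLS and H\"older's inequality, the first term on the
right is at most \(C\|u\|_{L^q(E_t)}^{2p-2}\|\omega\|^2\). If \(p<2\), the
second is at most \((p-1)\|\omega\|^2\) by \eqref{eq:form-bound}, and
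\(p-1<1\). If \(p\ge2\), it is at most
\(C\|W_u\|_{L^{q/(q-2)}(E_t)}\|\omega\|^2\); here \(W_u\in L^{q/(q-2)}\),
because \(V_u\in L^{2N/(N-\alpha)}\) and \(u\in L^q\). The norms over
\(E_{t_j}\) tend to zero by dominated convergence. Hence \(\omega=0\) for
\(t=t_j\) and \(j\) large.

\smallskip
\noindent\emph{Step 2. Moving the plane.}
By Step~1, \(E_t\) is empty for large \(t\). Let
\[
 t_0=\inf\{t:E_s=\emptyset\text{ for all }s\ge t\}.
\]
This number is finite, since \(u>0\) and \(u\to0\) at infinity. For
\(t\ge t_0\) we have \(u\le u_t\) in \(H_t\). The equality in
\eqref{eq:V-reflect} gives \(V_u\le V_{u_t}\) there, so
\((-\Delta+1)(u_t-u)\ge0\) in \(H_t\). By the strong maximum principle and
Hopf's lemma, either \(u_t\equiv u\), or
\begin{equation}\label{eq:hopf}
 u_t>u\ \text{ in }H_t\qquad\text{and}\qquad
 \partial_eu<0\ \text{ on }\partial H_t .
\end{equation}
If \eqref{eq:hopf} held at \(t_0\), then \(\mathbf 1_{E_t}\to0\) almost
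everywhere as \(t\uparrow t_0\), and Step~1 would contradict the definition
of \(t_0\). Hence \(u_{t_0}\equiv u\). For \(t>t_0\), \eqref{eq:hopf} must
hold, because a second parallel plane of symmetry would make \(u\) periodic.
Thus \(\partial_eu<0\) for \(x\cdot e>t_0\), and \(\partial_eu>0\) for
\(x\cdot e<t_0\).

\smallskip
\noindent\emph{Step 3. The center.}
Let \(x_0\) be a maximum point of \(u\). Step~2 shows that
\(t_0=x_0\cdot e\) for every \(e\). So \(u\) is symmetric in every hyperplane
through \(x_0\), and its radial derivative about \(x_0\) is negative.
\end{proof}

\section{Technical estimates}\label{sec:tech}

From here on we assume \eqref{eq:range}.

\subsection{The logarithmic derivative}

\begin{lemma}\label{lem:profile}
Let \(u\) be a centered solution. Then \(W_u\) is continuous, positive,
radial and nonincreasing, and it tends to zero at infinity. Moreover,
\[
 0<\lim_{r\to0}\frac{\phi_u(r)}r<\infty,\qquad
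 \lim_{r\to\infty}\phi_u(r)=1,\qquad x\cdot\nabla u\in H^1 .
\]
\end{lemma}

\begin{proof}
A convolution of nonnegative radial nonincreasing functions is radial and
nonincreasing. This applies to \(V_u\), and the assertions on \(W_u\) follow
because \(p\ge2\). Since \(\int(W_u-1)u^2\,dx=\int|\nabla u|^2\,dx>0\), we
have \(W_u(0)>1\). Therefore
\[
 \lim_{r\to0}\frac{\phi_u(r)}r=-\frac{u''(0)}{u(0)}=\frac{W_u(0)-1}N>0 .
\]
On \((0,\infty)\), the function \(\phi=\phi_u\) is positive and satisfies
\[
 \phi'=\phi^2-1-\frac{N-1}r\,\phi+W_u .
\]
Given \(0<\varepsilon<1\), there are \(c,R>0\) such that, for \(r\ge R\), we
have \(\phi'\ge c\phi^2\) wherever \(\phi\ge1+\varepsilon\), and
\(\phi'\le-c\) wherever \(\phi\le1-\varepsilon\). If the first case ever
occurred, \(\phi\) would blow up at a finite radius. If the second did,
\(\phi\) would become negative. Hence \(\phi\to1\). It follows that \(u\),
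\(u'\) and, by the equation, \(u''\) decay exponentially. This gives
\(x\cdot\nabla u\in H^1\).
\end{proof}

\subsection{A correlation inequality for the Riesz kernel}

Recall Chebyshev's inequality: for a probability measure on the line, the
mean of the product of two bounded nondecreasing functions is at least the
product of their means.

\begin{lemma}\label{lem:correlation}
Let \(f,g\in L^1\cap L^\infty(\R^N)\) be positive, radial and nonincreasing.
Let \(\E\) denote integration against the probability measure
\[
 \D(f,g)^{-1}f(x)I_\alpha(x-y)g(y)\,dx\,dy .
\]
If \(\Phi,\Psi\) are Borel functions of \((|x|,|y|)\), nondecreasing in each
variable, and \(\Phi\), \(\Psi\), \(\Phi\Psi\) are integrable, then
\[
 \E[\Phi\Psi]\ge\E[\Phi]\,\E[\Psi].
\]
\end{lemma}

\begin{proof}
Put \(\beta=\alpha/2\) and \(\gamma=(N-\alpha)/2\).

\smallskip
\noindent\emph{Step 1. A factorization.}
There is \(c>0\) such that, for all Borel \(A\ge0\) on \([0,\infty)^2\),
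\begin{equation}\label{eq:factor}
\begin{aligned}
 &\iint A(|x|^2,|y|^2)I_\alpha(x-y)\,dx\,dy\\
 &\qquad=c\int_0^\infty z^{\gamma-1}\int_z^\infty\!\!\int_z^\infty
 A(s,t)(s-z)^{\beta-1}(t-z)^{\beta-1}\,ds\,dt\,dz .
\end{aligned}
\end{equation}
Indeed, take \(A(s,t)=e^{-as-bt}\) with \(a,b>0\). Convolving the two
Gaussians, we find that the left side equals
\[
 \Bigl(\frac\pi{a+b}\Bigr)^{N/2}\int I_\alpha(x)e^{-\frac{ab}{a+b}|x|^2}\,dx
 =C(ab)^{-\beta}(a+b)^{-\gamma},
\]
with \(C=C(N,\alpha)>0\). The right side equals
\(c\,\Gamma(\beta)^2\Gamma(\gamma)(ab)^{-\beta}(a+b)^{-\gamma}\). For a
suitable \(c\), the two sides thus define positive measures on
\([0,\infty)^2\) with the same finite Laplace transform. These measures
coincide.

\smallskip
\noindent\emph{Step 2. A monotone family of measures.}
Write \(f(x)=F(|x|^2)\). For \(z>0\), let \(P^f_z\) be the probability measure
on \((z,\infty)\) with density proportional to \((s-z)^{\beta-1}F(s)\). The
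normalizing integral is at most \(\int_0^\infty s^{\beta-1}F(s)\,ds\), which
is a multiple of \(\int I_\alpha f\,dx<\infty\).

We claim that \(P^f_z(s>a)\) is nondecreasing in \(z\) for each \(a>0\). It
equals \(1\) for \(z\ge a\). For \(z<a\), the substitution \(s=z+(a-z)\tau\)
gives
\[
 \frac{P^f_z(s>a)}{P^f_z(s<a)}
 =\frac{\displaystyle\int_1^\infty\tau^{\beta-1}
        F\bigl(a+(a-z)(\tau-1)\bigr)\,d\tau}
       {\displaystyle\int_0^1\tau^{\beta-1}
        F\bigl(a-(a-z)(1-\tau)\bigr)\,d\tau}.
\]
Since \(F\) is nonincreasing, the numerator is nondecreasing in \(z\) and the
denominator is nonincreasing. This proves the claim. By the layer-cake
formula, the \(P^f_z\)-mean of any bounded nondecreasing function is
nondecreasing in \(z\). The same holds for \(P^g_z\).

\smallskip
\noindent\emph{Step 3. Conclusion.}
By truncation and dominated convergence, we may suppose that \(\Phi,\Psi\)
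are bounded. Regard them as functions of \((s,t)=(|x|^2,|y|^2)\), and let
\(\E_z\) denote integration against \(P^f_z\otimes P^g_z\). By
\eqref{eq:factor}, \(\E=\int\E_z\,d\pi(z)\) on such functions, for a
probability measure \(\pi\) on \((0,\infty)\). Chebyshev's inequality in
\(s\) and then in \(t\) gives \(\E_z[\Phi\Psi]\ge\E_z[\Phi]\,\E_z[\Psi]\). By
Step~2, applied in each variable, \(\E_z[\Phi]\) and \(\E_z[\Psi]\) are
nondecreasing in \(z\). Chebyshev's inequality for \(\pi\) finishes the proof.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\subsection{Comparison with a dilated solution}

For a centered solution \(u\) and \(\lambda>0\), set
\(u_\lambda(x)=\lambda^{(\alpha+2)/(2p-2)}u(\lambda x)\). Then
\begin{equation}\label{eq:dilation}
 -\Delta u_\lambda+\lambda^2u_\lambda=W_{u_\lambda}u_\lambda,\qquad
 W_{u_\lambda}(r)=\lambda^2W_u(\lambda r),\qquad
 \phi_{u_\lambda}(r)=\lambda\phi_u(\lambda r).
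\end{equation}

\begin{proposition}\label{prop:comparison}
Let \(u,v\) be centered solutions, let \(\lambda>1\), and put
\(w=u_\lambda\). If \(\phi_w\ge\phi_v\) on \((0,\infty)\), then
\[
 \phi_w>\phi_v\ \text{ on }(0,\infty)\qquad\text{and}\qquad
 \lim_{r\to0}\frac{\phi_w(r)-\phi_v(r)}r>0 .
\]
\end{proposition}

\begin{proof}
The hypothesis says that \(\eta=v/w\) is nondecreasing. Put
\[
 \delta=\lambda^2-1>0,\qquad d\mu=vw\,dx,\qquad
 M=\int W_w\,d\mu,\qquad \kappa=\mu(\R^N)/M .
\]
The two equations give \(w\Delta v-v\Delta w=(W_w-W_v-\delta)vw\).
Integrating over \(B_r\), we get
\begin{equation}\label{eq:wronskian}
 |\mathbb S^{N-1}|\,r^{N-1}v(r)w(r)\bigl(\phi_w(r)-\phi_v(r)\bigr)
 =\int_{B_r}(W_w-W_v-\delta)\,d\mu .
\end{equation}
The integral over \(\R^N\) vanishes, because \(v,w\in H^2\). Thus
\(\int W_v\,d\mu=(1-\delta\kappa)M\).

We apply Lemma~\ref{lem:correlation} with
\[
 f=vw^{p-1},\qquad g=w^p,\qquad
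 \Phi=-\mathbf 1_{B_r}(x),\qquad \Psi=\eta(x)^{p-2}\eta(y)^p .
\]
The function \(\Psi\) is nondecreasing in each radius because \(p\ge2\).
Since \(f\eta^{p-2}=v^{p-1}w\) and \(g\eta^p=v^p\), we have \(\D(f,g)=M\) and
\[
 M\,\E[\Phi]=-\int_{B_r}W_w\,d\mu,\qquad
 M\,\E[\Phi\Psi]=-\int_{B_r}W_v\,d\mu,\qquad
 \E[\Psi]=1-\delta\kappa .
\]
The lemma therefore yields
\(\int_{B_r}W_v\,d\mu\le(1-\delta\kappa)\int_{B_r}W_w\,d\mu\). Inserting this
in \eqref{eq:wronskian}, we obtain
\begin{equation}\label{eq:key}
 |\mathbb S^{N-1}|\,r^{N-1}v(r)w(r)\bigl(\phi_w(r)-\phi_v(r)\bigr)
 \ge\delta\int_{B_r}(\kappa W_w-1)\,d\mu .
\end{equation}

By Lemma~\ref{lem:profile}, \(G=\kappa W_w-1\) is continuous and
nonincreasing and tends to \(-1\). By the choice of \(\kappa\), we have
\(\int G\,d\mu=0\). Hence \(G(0)>0\). Also \(\int_{B_r}G\,d\mu>0\) for every
\(r>0\): this is clear if \(G(r)\ge0\), and otherwise the integral over the
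complement of \(B_r\) is negative. The first assertion now follows from
\eqref{eq:key}. Dividing \eqref{eq:key} by \(r^N\) and letting \(r\to0\), we
see that the limit in the second assertion is at least \(\delta G(0)/N>0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}
By Lemma~\ref{lem:MV}(ii) and Theorem~\ref{thm:symmetry}, a solution exists
and every solution is a translate of a centered one. Let \(u,v\) be centered
solutions. By Lemma~\ref{lem:profile}, \(\psi_u(r)=(1+1/r)\phi_u(r)\) extends
to a positive continuous function on the compact interval \([0,\infty]\), with
\(\psi_u(\infty)=1\). The same is true of \(\psi_v\). Therefore
\[
 \rho(\lambda,r):=\frac{\phi_{u_\lambda}(r)}{\phi_v(r)}
 =\lambda\cdot\frac{\lambda+\lambda r}{1+\lambda r}\cdot
 \frac{\psi_u(\lambda r)}{\psi_v(r)}
\]
extends continuously to \([1,\infty)\times[0,\infty]\), and
\[
 \rho(\lambda,\infty)=\lambda,\qquad
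 \rho(\lambda,r)\ge\lambda\,\frac{\min\psi_u}{\max\psi_v}.
\]
So \(m(\lambda)=\min_{0\le r\le\infty}\rho(\lambda,r)\) is continuous on
\([1,\infty)\) and tends to infinity with \(\lambda\).

Suppose that \(m(\lambda)=1\) for some \(\lambda>1\). Then
\(\phi_{u_\lambda}\ge\phi_v\), and Proposition~\ref{prop:comparison} gives
\(\rho(\lambda,r)>1\) for \(0\le r<\infty\). As
\(\rho(\lambda,\infty)=\lambda>1\), the minimum is attained nowhere, which is
absurd. Hence \(m>1\) on \((1,\infty)\), and \(m(1)\ge1\). This means that
\(\phi_u\ge\phi_v\).

Exchanging \(u\) and \(v\), we find \(\phi_u=\phi_v\). Thus \(v=cu\) for a
constant \(c>0\), and the equation forces \(c^{2p-2}=1\).
\end{proof}

\section{Nondegeneracy}\label{sec:nondegeneracy}

Let \(Q\) be the centered solution. Write \(W=W_Q\), \(L=L_Q\), and
\[
 M=\|Q\|^2=\D(Q^p,Q^p),\qquad
 T=\Bigl\{h\in H^1:\int WQh\,dx=0\Bigr\}.
\]
Unlike in~\cite{FLZ26}, elements of \(T\) need not be radial.

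\subsection{The quadratic form}

Since \(p\ge2\), HLS shows that \(u\mapsto\D(|u|^p,|u|^p)\) is of class
\(C^2\) on \(H^1\). By Lemmas~\ref{lem:MV} and~\ref{lem:profile}, the
translates and the dilations of \(Q\) form differentiable curves in \(H^1\).
Differentiating their equations gives the first two identities below, and the
third is immediate:
\begin{equation}\label{eq:identities}
 L\,\partial_jQ=0,\qquad
 L\Bigl(\frac{\alpha+2}{2p-2}\,Q+x\cdot\nabla Q\Bigr)=-2Q,\qquad
 LQ=-2(p-1)WQ .
\end{equation}
As \(L\) is symmetric, it follows that
\begin{equation}\label{eq:orthogonal}
 \int Qh\,dx=\int WQh\,dx=0\qquad(h\in\ker L).
\end{equation}
Moreover, \(\ker L\subset C^1(\R^N)\). Indeed, \(W\) is bounded,
\(I_\alpha\in L^1+L^\infty\) and \(Q^{p-1}\in L^1\cap L^\infty\). So
\(L-(-\Delta+1)\) is bounded on every \(L^r\), and the usual bootstrap places
\(\ker L\) in \(W^{2,r}\) for all \(2\le r<\infty\).

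\begin{lemma}\label{lem:splitting}
We have \(\operatorname{ind}L=1\). Moreover, if \(h_1,h_2\in T\) satisfy
\[
 h_1-h_2\in\ker L\qquad\text{and}\qquad\langle h_1,Lh_2\rangle\le0,
\]
then \(h_1,h_2\in\ker L\).
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:unique}, the minimizer in Lemma~\ref{lem:MV}(ii) is a
translate of \(Q\). Hence
\(\|u\|^2\ge M^{1-1/p}\,\D(|u|^p,|u|^p)^{1/p}\) for all \(u\in H^1\). For
\(u=Q+th\) with \(h\in T\), the first-order terms vanish, and
\[
\begin{aligned}
 \|u\|^2&=M+t^2\|h\|^2,\\
 \D(|u|^p,|u|^p)&=M+pt^2\Bigl[(p-1)\int Wh^2\,dx
   +p\,\D(Q^{p-1}h,Q^{p-1}h)\Bigr]+o(t^2).
\end{aligned}
\]
Comparing the terms in \(t^2\) gives \(\langle h,Lh\rangle\ge0\) on \(T\).
Since \(H^1=T\oplus\R Q\) and \(\langle Q,LQ\rangle<0\), the index is one.

Now let \(h_1,h_2\) be as in the statement. Then
\(\langle h_i,Lh_i\rangle=\langle h_1,Lh_2\rangle\le0\) for \(i=1,2\). The
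Cauchy--Schwarz inequality for the nonnegative form on \(T\) gives
\(\langle k,Lh_i\rangle=0\) for all \(k\in T\). Also
\(\langle Q,Lh_i\rangle=0\) by \eqref{eq:identities}. Thus \(Lh_i=0\).
\end{proof}

\subsection{Radial nondegeneracy}

\begin{proposition}\label{prop:radial}
The only radial element of \(\ker L\) is zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profile}, \(W\) and \(\nabla Q/Q\) are bounded. Hence
\(Q\nabla(h/Q)\) depends continuously in \(L^2\) on \(h\in H^1\), and
\eqref{eq:ground} with \(u=Q\) extends to all \(h,k\in H^1\).

Let \(Q\eta\in\ker L\) be radial, so that \(\eta\in C^1\) and
\(Q\nabla\eta\in L^2\). Put \(\xi(r)=\int_0^r(\eta')_+\,ds\). We first check
that \(Q\xi\in H^1\). Choose \(R\) with \(W\le1/2\) outside \(B_R\), and let
\(\xi_n=\min\{\xi,n\}\). Then \(Q\xi_n\in H^1\), and \eqref{eq:ground} gives
\[
 \|Q\xi_n\|^2\le\int Q^2|\nabla\eta|^2\,dx+\int_{B_R}WQ^2\xi^2\,dx
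 +\frac12\|Q\xi_n\|^2 .
\]
So \(Q\xi_n\) is bounded in \(H^1\), and \(Q\xi\in H^1\).

Let \(\eta_1=\xi-c\), with the constant \(c\) chosen so that \(Q\eta_1\in T\),
and let \(\eta_2=\eta_1-\eta\). Then \(Q\eta_2\in T\) by
\eqref{eq:orthogonal}. Since \(\eta_1'=(\eta')_+\) and \(\eta_2'=(\eta')_-\),
both functions are nondecreasing and \(\eta_1'\eta_2'=0\). Take \(f=g=Q^p\) in
Lemma~\ref{lem:correlation}. Both marginals of the measure there equal
\(M^{-1}WQ^2\,dx\), so \(\eta_1,\eta_2\) are square integrable with mean zero.
By \eqref{eq:linearization}, \eqref{eq:ground} and that lemma,
\[
 \langle Q\eta_1,L(Q\eta_2)\rangle
 =-M\,\E\Bigl[\eta_1(x)\bigl((p-2)\eta_2(x)+p\,\eta_2(y)\bigr)\Bigr]\le0 .
\]
Lemma~\ref{lem:splitting} shows that \(Q\eta_i\in\ker L\) for \(i=1,2\). By
\eqref{eq:orthogonal},
\[
 \int\eta_iQ^2\,dx=\int\eta_iWQ^2\,dx=0 .
\]
In particular \(\eta_i\) vanishes at some radius \(r_i\), and
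\(\int\eta_i\,(W-W(r_i))\,Q^2\,dx=0\). The integrand is nonpositive, because
\(\eta_i\) is nondecreasing and \(W\) is nonincreasing. It therefore vanishes
identically. As \(W<W(r_i)\) at large radii, \(\eta_i\) is zero there, and so
\(\eta_i\le0\) everywhere. Now \(\int\eta_iQ^2\,dx=0\) gives \(\eta_i=0\).
Hence \(\eta=\eta_1-\eta_2=0\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nondegeneracy}}

\begin{proof}
By Theorem~\ref{thm:unique}, it suffices to consider the centered solution.
Its index is one by Lemma~\ref{lem:splitting}, and \(\partial_jQ\in\ker L\) by
\eqref{eq:identities}. Let \(h\in\ker L\) be orthogonal in \(L^2\) to all
\(\partial_jQ\). We must show that \(h=0\).

Fix a unit vector \(e\), let \(H=\{x\cdot e>0\}\), and let \(\sigma\) be the
reflection in \(\partial H\). The function \(k=h-h\circ\sigma\) lies in
\(\ker L\), is odd under \(\sigma\), and is orthogonal to \(\partial_eQ\). Let
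\(k_1,k_2\in H^1\) be the odd extensions of \(k_+|_H\) and \(k_-|_H\). Then
\(k=k_1-k_2\), and \(k_1,k_2\in T\) by oddness. The local terms of
\(\langle k_1,Lk_2\rangle\) vanish, so \eqref{eq:K} gives
\[
 \langle k_1,Lk_2\rangle
 =-2p\int_H\!\int_HK_H(x,y)\,(Q^{p-1}k_+)(x)\,(Q^{p-1}k_-)(y)\,dx\,dy\le0 .
\]
By Lemma~\ref{lem:splitting}, \(Lk_2=0\), and the double integral is zero.
Since \(K_H>0\), the function \(k\) does not change sign in \(H\). But
\(\partial_eQ<0\) in \(H\) and \(\int_Hk\,\partial_eQ\,dx=0\). Hence \(k=0\).

As \(e\) was arbitrary, \(h\) is radial, and Proposition~\ref{prop:radial}
gives \(h=0\).
\end{proof}

\end{document}
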